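# Nodal domains of fermionic ground states: a counterexample, and the case of independent particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two nodal domains conjecture goes back to Ceperley. It predicts that in dimension at least two the ground state of $N$ identical fermions has one positive and one negative nodal domain.

We show that the conjecture fails for repulsive pair interactions. In every dimension $d\ge2$ we construct a positive, strictly decreasing radial pair potential for which three fermions in an isotropic harmonic trap have a nondegenerate ground state with six nodal domains. The potential equals $1/r$ at small and at large distances, and the conclusion is stable under small changes of it. For independent particles we prove that a ground state Slater determinant has two nodal domains in an arbitrary external potential, unless the ratios of its orbitals are functionally dependent. For analytic potentials on $\mathbb R^d$ we determine all the exceptions.

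**Contents**

- Introduction
- 1\. Ground states and tiling
- 2\. The zero-point energy of a triangle
- 3\. A ground state with six nodal domains
- 4\. Slater determinants near a total collision
- 5\. The exceptional potentials
- 6\. Comparison with the Coulomb problem
- References

## Introduction

Consider $N$ fermions of equal spin in $\mathbb R^d$, with Hamiltonian
$$
H=\sum_{i=1}^N\bigl(-\Delta_i+V(x_i)\bigr)+\sum_{i<j}w(|x_i-x_j|).
$$
A *fermionic ground state* is a real antisymmetric eigenfunction $\Psi$ whose energy is the lowest among antisymmetric functions. Its *nodal domains* are the connected components of $\{\Psi\ne0\}$. They matter in practice: the fixed-node Monte Carlo method solves the Schrödinger equation inside the nodal domains of a trial function, and is exact when these are the true ones. See [A] for a recent account.

Ceperley [Ce] proved that the symmetric group permutes the nodal domains transitively, so their number lies between $2$ and $N!$. On the line it equals $N!$. For free particles in dimensions two and three he found numerically that it equals $2$. The assertion that this is the rule for $d\ge2$ is known as the two nodal domains conjecture [Br]. Mitas [M1, M2] proved it for closed shells of independent particles in several explicitly solvable models, among them the harmonic well and the periodic box. It also holds for certain few-electron states whose nodes are determined by symmetry [KP, BMDW].

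There is an elementary exception. If the variables separate and only one of them is excited, the system is in effect one-dimensional and has $N!$ domains. Mitas also cautioned that extra symmetries, or very strong or nonlocal interactions, might produce more than two domains. Two questions thus arise. Can an ordinary repulsive pair force violate the conjecture in an isotropic system? And for independent particles in an arbitrary potential, is the elementary exception the only one?

We answer both questions affirmatively. Theorem 3.1 gives a three-particle ground state that vanishes exactly on the isosceles triangles and has six nodal domains. Theorems 4.1 and 5.3 show that a ground state Slater determinant has two nodal domains unless it is one-dimensional in a precise sense. We do not settle the conjecture for the exact Coulomb interaction.

Section 1 recalls the tiling property. In section 2 we compute the zero-point energy of three particles joined by stiff springs, and find that collinear triangles minimize it. Section 3 turns this fact into the counterexample. In section 4 we bring all the particles of a Slater determinant close to one point and pass to an anisotropic scaling limit, which does not depend on the potential. Section 5 classifies the cases where this limit is unavailable. Section 6 states what remains open.

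## 1. Ground states and tiling

Let $Y$ be a connected Riemannian manifold, not necessarily complete. A smooth real function $\mathcal V$ on $Y$ is called *admissible* if, for some $\theta<1$ and some $C$,
$$
\int \mathcal V_-f^2\le\theta\int|\nabla f|^2+C\int f^2,\qquad f\in C_c^\infty(Y).
$$
By $-\Delta+\mathcal V$ we mean the Friedrichs extension. Its form domain consists of those $f\in H^1_0(Y)$ for which $\int\mathcal V_+f^2<\infty$, and its eigenfunctions are smooth.

Coulomb singularities are accommodated by deleting the nuclei or the diagonals $x_i=x_j$. These sets have codimension at least two, so their removal changes neither the operator nor the number of nodal domains.

We need two classical properties of a solution of $(-\Delta+\mathcal V-E)f=0$ on a connected open set.

(∗) If $f$ vanishes on a nonempty open subset, then $f\equiv0$ (unique continuation, [Ar]).

(∗∗) If $f\ge0$, then either $f>0$ everywhere or $f\equiv0$ (the strong maximum principle).

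Suppose that $S_N$ acts on $Y$ by isometries preserving $\mathcal V$, and let $\Psi$ be a fermionic ground state.

**Proposition 1.1** (Ceperley [Ce]). *The group $S_N$ acts transitively on the nodal domains of $\Psi$.*

*Proof.* Let $O$ be the union of the images of one nodal domain, and put $f=\Psi\mathbf 1_O$. This function is antisymmetric and locally Lipschitz, and $\nabla f=\mathbf 1_O\nabla\Psi$. Since $|f|\le|\Psi|$, it belongs to the form domain.

Testing the equation for $\Psi$ against $f$ shows that $f$ has the same Rayleigh quotient as $\Psi$. Hence $f$ is also a ground state. If there were a nodal domain outside $O$, then $f$ would vanish on an open set, contrary to (∗). ∎

**Corollary 1.2.**

(a) *If some nodal domain is invariant under all even permutations, then there are exactly two nodal domains.*

(b) *Suppose that $\Psi$ vanishes outside the union of $N!$ disjoint open sets which $S_N$ permutes simply transitively. Then there are exactly $N!$ nodal domains, one in each set.*

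*Proof.* The number of domains is the index of the stabilizer of any one of them. A stabilizer contains no odd permutation, because odd permutations change the sign of $\Psi$. So the stabilizer is $A_N$ in case (a), and it is trivial in case (b). ∎

## 2. The zero-point energy of a triangle

Fix $d\ge2$, and let
$$
Q=\{x=(x_1,x_2,x_3)\in(\mathbb R^d)^3:\ x_1+x_2+x_3=0\},
$$
with the Euclidean structure inherited from $\mathbb R^{3d}$. The groups $O(d)$ and $S_3$ act on $Q$, and the two actions commute. Put $r_{ij}=|x_i-x_j|$ and
$$
\rho=(\rho_1,\rho_2,\rho_3)=(r_{12},r_{13},r_{23}).
$$
When the three points are distinct, let $G(x)$ be the Gram matrix $[\nabla\rho_\alpha\cdot\nabla\rho_\beta]$.

**Proposition 2.1.** *We have $\operatorname{tr}G^{1/2}\ge2\sqrt3$, with equality if and only if the three points are collinear.*

*Proof.* Let $e_{ij}=(x_i-x_j)/r_{ij}$. Then $\nabla r_{12}=(e_{12},-e_{12},0)$, and similarly for the other pairs. So the diagonal entries of $G$ equal $2$. The entry for two sides meeting at $x_i$ equals $\cos\theta_i$, where $\theta_i$ is the angle at that vertex.

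The identity $r_{13}\cos\theta_1+r_{23}\cos\theta_2=r_{12}$ and its two companions say that $G\rho=3\rho$. The other eigenvalues $g_1,g_2\ge0$ therefore satisfy $g_1+g_2=3$, and
$$
\operatorname{tr}G^{1/2}=\sqrt3+\sqrt{3+2\sqrt{g_1g_2}}\,.
$$

It remains to decide when $G$ is singular. The $i$th component of a relation $\sum c_{ij}\nabla r_{ij}=0$ reads $c_{ij}e_{ij}+c_{ik}e_{ik}=0$. For a noncollinear triangle this forces all the coefficients to vanish. For a collinear triangle with direction $e$, the three gradients lie in the plane $\{(t_1e,t_2e,t_3e):\sum t_i=0\}$, so they are dependent. ∎

We now confine each side to a neighborhood of one of the lengths $2,3,5$. The only collinear triangle that can be built from these lengths is $2+3=5$, and its three sides are different. This is the reason for the choice.

For $a\in\{2,3,5\}^3$ put
$$
K_a=\{x\in Q:\ |\rho_\alpha(x)-a_\alpha|\le\tfrac14,\ \alpha=1,2,3\}.
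$$
These sets are compact and pairwise disjoint. Let $\mathcal H_a$ be the space of real $f\in H^1(Q)$ that vanish almost everywhere outside $K_a$. For $\lambda>0$, let $E_a(\lambda)$ be the minimum of
$$
q_a(f)=\int_Q\bigl(|\nabla f|^2+\lambda^2|\rho-a|^2f^2\bigr)
$$
over the $f\in\mathcal H_a$ with $\|f\|_{L^2}=1$. If $K_a$ is empty, put $E_a(\lambda)=+\infty$.

Call $a$ *scalene* if it is a permutation of $(2,3,5)$. The six scalene sets $K_a$ are permuted simply transitively by $S_3$. Their common value of $E_a(\lambda)$ is denoted by $E_*(\lambda)$.

**Proposition 2.2.**

(a) *For scalene $a$, the minimizer of $q_a$ is unique up to sign and is $O(d)$-invariant.*

(b) *If $\lambda$ is large enough, then $E_*(\lambda)<E_a(\lambda)$ for every $a$ that is not scalene.*

Part (b) is an instance of the selection of a well by its zero-point energy, a familiar effect in semiclassical analysis [Si, HS]. We give a direct proof.

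*Proof.* *Step 1 (uniqueness).* Let $a$ be scalene, and let $\Omega_a\subset K_a$ be defined by the strict inequalities. The difference $K_a\setminus\Omega_a$ has measure zero.

We check that $\Omega_a$ is connected. The set $T=\rho(\Omega_a)$ is the intersection of a cube with the cone given by the triangle inequalities, so it is convex. Constructing a triangle from its sides gives a continuous map $\sigma:T\to Q$ with $\Omega_a=O(d)\,\sigma(T)$. Each of the two components of $O(d)$ contributes a connected set. These two sets meet, because the collinear configuration $\sigma(a)$ is fixed by a reflection.

A minimizer $f$ exists by Rellich's theorem. Then $|f|$ is also a minimizer, so it solves the eigenvalue equation in $\Omega_a$ and is positive there by (∗∗). Thus no minimizer changes sign, and no two minimizers are orthogonal. This proves uniqueness. Since $O(d)$ preserves the variational problem, it fixes the positive minimizer.

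*Step 2 (upper bound).* Let $a$ be scalene, and take $p\in Q$ with $\rho(p)=a$. Then
$$
|\rho(p+y)-a|^2=\langle Ay,y\rangle+O(|y|^3),\qquad A=\sum_\alpha\nabla\rho_\alpha(p)\otimes\nabla\rho_\alpha(p).
$$
The nonzero eigenvalues of $A$ are those of $G(p)$. By Proposition 2.1, the bottom of the spectrum of $-\Delta+\langle Ay,y\rangle$ is $\operatorname{tr}A^{1/2}=2\sqrt3$.

For $g\in C_c^\infty(Q)$ and large $\lambda$, the function $g(\sqrt\lambda\,(x-p))$ lies in $\mathcal H_a$. Its Rayleigh quotient, divided by $\lambda$, tends to the Rayleigh quotient of $g$ for this oscillator. Taking the infimum over $g$, we get
$$
\limsup_{\lambda\to\infty}E_*(\lambda)/\lambda\le2\sqrt3. \tag{2.1}
$$

*Step 3 (lower bound).* Suppose that $a$ is not scalene. If $a$ is a permutation of $(2,2,5)$, then $K_a$ is empty. In every other case $a$ satisfies the triangle inequalities with a margin of at least $1$, so $K_a$ contains no collinear configuration. Hence $G$ is positive definite near $K_a$, and
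$$
m:=\min_{K_a}\operatorname{tr}G^{1/2}>2\sqrt3 .
$$
Near $K_a$ define the smooth vector field
$$
F=\sum_{\alpha,\beta}(G^{-1/2})_{\alpha\beta}\,(\rho_\beta-a_\beta)\,\nabla\rho_\alpha .
$$
On $K_a$ it satisfies
$$
|F|=|\rho-a|,\qquad \operatorname{div}F\ge\operatorname{tr}G^{1/2}-C|\rho-a|.
$$

Choose $t<1$ with $tm>2\sqrt3$, and let $f\in\mathcal H_a$. Expand $\int|\nabla f+t\lambda Ff|^2\ge0$ and integrate the cross term by parts. This gives
$$
q_a(f)\ge\int\Bigl(t\lambda m-Ct\lambda|\rho-a|+(1-t^2)\lambda^2|\rho-a|^2\Bigr)f^2\ge(t\lambda m-C')\int f^2,
$$
where $C'$ does not depend on $\lambda$. Together with (2.1), this proves (b). ∎

## 3. A ground state with six nodal domains

**Theorem 3.1.** *Let $d\ge2$. There exist $\omega>0$ and a smooth function $w:(0,\infty)\to(0,\infty)$ with the following properties.*

- *We have $w'<0$ everywhere, and $w(r)=1/r$ for all sufficiently small and all sufficiently large $r$.*
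- *The operator*
$$
H=\sum_{i=1}^3\bigl(-\Delta_i+\omega^2|x_i|^2\bigr)+\sum_{i<j}w(|x_i-x_j|)
$$
*on $L^2(\mathbb R^{3d})$ has a nondegenerate fermionic ground state $\Psi$.*
- *The function $\Psi$ vanishes exactly when two of the distances $r_{12},r_{13},r_{23}$ are equal. It has six nodal domains.*

*The last two properties persist if $w$ is replaced by any smooth $\widetilde w$ with $\sup|\widetilde w-w|$ sufficiently small.*

*Proof.* Fix $\lambda$ as in Proposition 2.2(b), and write $E_*=E_*(\lambda)$. Let $P$ be the orthogonal projection in $L^2(Q)$ onto the $O(d)$-invariant functions.

*Step 1 (high walls).* Let $I$ be the union of the intervals $[c-\frac14,c+\frac14]$ for $c=2,3,5$. For $M>0$, let $\mathcal U_M$ be the class of smooth functions $U$ on $(0,\infty)$ such that
$$
\begin{aligned}
&U(r)=\lambda^2(r-c)^2 &&\text{if } |r-c|\le\tfrac14,\quad c=2,3,5,\\
&U(r)\ge M\min\{\operatorname{dist}(r,I),1\} &&\text{for all } r.
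\end{aligned}
$$
Put
$$
q_U(f)=\int_Q\Bigl(|\nabla f|^2+\sum_{i<j}U(r_{ij})f^2\Bigr).
$$

Antisymmetrize the minimizer from Proposition 2.2(a). The six terms have disjoint supports. So for every $U\in\mathcal U_M$,
$$
\inf\{q_U(f):\ \|f\|=1,\ f\text{ antisymmetric}\}\le E_*. \tag{3.1}
$$
We claim that there are $M$ and $\eta>0$ such that, for every $U\in\mathcal U_M$,
$$
\inf\{q_U(f):\ \|f\|=1,\ Pf=0\}\ge E_*+\eta. \tag{3.2}
$$

Suppose not. Then there are $U_n\in\mathcal U_n$ and unit vectors $f_n$ with $Pf_n=0$ and $q_{U_n}(f_n)\le E_*+1/n$. The sequence $f_n$ is bounded in $H^1(Q)$, and
$$
\int\mu f_n^2\to0,\qquad\text{where}\quad \mu=\sum_{i<j}\min\{\operatorname{dist}(r_{ij},I),1\}.
$$
The function $\mu$ is continuous, vanishes exactly on $\bigcup K_a$, and is at least $1$ outside a bounded set. By Rellich's theorem, a subsequence converges in $L^2(Q)$, and weakly in $H^1(Q)$, to a unit vector $f$. This limit satisfies $Pf=0$ and vanishes outside $\bigcup K_a$.

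The $K_a$ are disjoint and compact, so $f=\sum f_a$ with $f_a\in\mathcal H_a$. Lower semicontinuity gives $\sum q_a(f_a)\le E_*$. By Proposition 2.2, $f_a=0$ unless $a$ is scalene, and each remaining $f_a$ is $O(d)$-invariant. Thus $Pf=f$, a contradiction. This proves (3.2), and we fix such $M$ and $\eta$.

*Step 2 (making the force repulsive).* Choose $U_0\in\mathcal U_M$ equal to $M$ outside $[1,6]$. Choose $k\ge1$ with $2k>\max U_0'$. Next choose a smooth function $p$ on $(0,\infty)$ with $p'<0$, equal to $1/r$ near $0$ and near $\infty$, such that
$$
p(r)\ge k(49-r^2)\quad\text{for all }r,\qquad\text{with equality on }[1,6].
$$
Such a $p$ is obtained by joining this decreasing arc of the parabola to the two ends of the graph of $1/r$, staying above the parabola. Put
$$
w=p+U_0-M,\qquad \omega^2=3k .
$$

Outside $[1,6]$ we have $w=p$. On $[1,6]$ we have $w'=U_0'-2kr<0$. So $w$ is strictly decreasing and has the required form near $0$ and $\infty$. In particular, it is positive. Moreover, the function
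$$
U(r):=w(r)+kr^2+M-49k=U_0(r)+p(r)-k(49-r^2)
$$
belongs to $\mathcal U_M$.

*Step 3 (rotation invariance).* Write $\mathbb R^{3d}=Q^\perp\oplus Q$, and let $z\in Q^\perp$ be the center of mass variable. We have
$$
\sum_i|x_i|^2=|z|^2+\tfrac13\sum_{i<j}r_{ij}^2 .
$$
Hence, up to an additive constant,
$$
H=\bigl(-\Delta_z+\omega^2|z|^2\bigr)+\Bigl(-\Delta_Q+\sum_{i<j}U(r_{ij})\Bigr).
$$
Both summands have discrete spectrum, and $S_3$ acts trivially on $z$. So every fermionic ground state has the form $\Psi=e^{-\omega|z|^2/2}\psi$, where $\psi$ is a fermionic ground state of the second summand.

That summand commutes with $P$. If $(1-P)\psi$ were nonzero, it would be an eigenfunction with eigenvalue at most $E_*$, by (3.1). This is excluded by (3.2). Therefore $\psi$ is $O(d)$-invariant.

Replacing $w$ by $\widetilde w$ changes each infimum in (3.1) and (3.2) by at most $3\sup|\widetilde w-w|$. So the same conclusion holds whenever $\sup|\widetilde w-w|<\eta/6$.

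*Step 4 (the nodes).* Suppose that $r_{13}=r_{23}$ and $x_1\ne x_2$. The reflection in the perpendicular bisector of $x_1x_2$ exchanges $x_1$ and $x_2$, and it fixes $x_3$ and the centroid. Invariance and antisymmetry give $\psi(x)=-\psi(x)$. Thus $\Psi$ vanishes whenever two sides are equal.

The remaining configurations form six open sets, one for each strict ordering of the sides, and $S_3$ permutes them simply transitively. By Corollary 1.2(b), there are six nodal domains, one in each set. In particular, $\Psi$ does not change sign within any of these sets. By (∗∗) and (∗), it has no zeros there.

Finally, the product of two ground states is symmetric, so it has the same strict sign on all six sets. Two ground states therefore cannot be orthogonal, and the ground state is nondegenerate. ∎

**Comments.** 1) The reflection argument in Step 4 is classical. The same idea locates the node $|x_1|=|x_2|$ of the triplet $S$ state of helium; see [KP, BMDW]. The content of the theorem is that a rotation-invariant state can be the lowest antisymmetric state.

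2) Classical energy alone cannot single out a scalene triangle. The sum $\sum U(r_{ij})$ is always minimized by an equilateral triangle whose side minimizes $U$. This is why we make several shapes degenerate and let Proposition 2.1 choose among them.

3) For particles of spin $\frac12$, the function $\Psi$ is the spatial part of the lowest state of total spin $\frac32$.

## 4. Slater determinants near a total collision

Let $X$ be a connected Riemannian manifold of dimension $d\ge2$. Let $V$ be an admissible potential on $X$, and put $h=-\Delta+V$.

Let $\varphi_1,\dots,\varphi_N$ be real orthonormal eigenfunctions of $h$, with eigenvalues $e_1\le\dots\le e_N$. We assume that they are the $N$ lowest, in the sense that $h\ge e_N$ on their orthogonal complement. If the last level is only partly occupied, any choice of real orbitals in it is allowed. Then
$$
\Psi(x_1,\dots,x_N)=\det[\varphi_i(x_j)]_{i,j=1}^N \tag{4.1}
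$$
is a fermionic ground state of $\sum h_i$ on $X^N$. A nondegenerate ground state is always of this form.

For $N=2$, Corollary 1.2(a) gives two nodal domains, so assume $N\ge3$. The lowest eigenfunction has no zeros, and we take $\varphi_1>0$. Put
$$
u_j=\varphi_j/\varphi_1,\qquad u=(u_1,\dots,u_N):X\to\mathbb R^N .
$$
Note that $u_1=1$.

**Theorem 4.1.** *If the differential $du$ has rank at least two at some point, then the determinant (4.1) has exactly two nodal domains.*

As in [Ce, M1], we join a configuration to its even permutations without meeting a node. Here the paths are found inside an arbitrarily small neighborhood of one point, so no explicit knowledge of the orbitals is needed.

**Lemma 4.2.** *The functions $u_1,\dots,u_N$ are linearly independent on every nonempty open subset of $X$.*

*Proof.* Suppose that $\sum c_j\varphi_j$ vanishes on an open set. Applying polynomials in the differential operator $h$, we see that its component in each eigenspace vanishes there too. By (∗), each component is zero. ∎

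**Lemma 4.3.** *Under the hypothesis of Theorem 4.1, there are local coordinates $(s,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$, centered at some point of $X$, such that*
$$
u,\ \partial_su,\ \dots,\ \partial_s^{N-2}u,\ \partial_yu
$$
*form a basis of $\mathbb R^N$ at the origin.*

*Proof.* Start with coordinates $(s,\xi)$, $\xi=(y,z)$, on an open set $B$ where $\partial_su$ and $v:=\partial_yu$ are independent. Since $u_1=1$, the three vectors $u,\partial_su,v$ are independent there.

Let $J$ be the space of $N$-jets of curves $s\mapsto(s,\xi(s))$ in $B$. Its coordinates are $(s,\xi_0,\dots,\xi_N)$, where $\xi_j=(y_j,z_j)$ stands for $\xi^{(j)}(s)$. For functions not involving $\xi_N$, differentiation along the curve is given by the operator
$$
D=\partial_s+\sum_{j=0}^{N-1}\xi_{j+1}\cdot\partial_{\xi_j}.
$$
We have $[\partial_{y_0},D]=0$, and $[\partial_{y_j},D]=\partial_{y_{j-1}}$ for $j\ge1$. By induction on $n$,
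$$
\partial_{y_j}D^nu=\binom nj D^{n-j}v\quad(j\le n),\qquad \partial_{y_j}D^nu=0\quad(j>n). \tag{4.2}
$$

Let $k$ be the largest integer such that
$$
v,\ u,\ Du,\ \dots,\ D^ku \tag{4.3}
$$
are independent at some point of $J$. Then $1\le k\le N-2$. We claim that $k=N-2$.

Suppose that $k<N-2$. Let $O\subset J$ be the open set where the vectors (4.3) are independent, and let $W$ be the vector bundle over $O$ that they span. By the maximality of $k$, the vector $D^{k+1}u$ is a section of $W$.

By (4.2), the derivative $\partial_{y_k}$ sends $D^ku$ to $v$ and annihilates the other vectors in (4.3). So it takes sections of $W$ to sections of $W$. Applying it to $D^{k+1}u$, we find that $(k+1)Dv$ is a section of $W$. Thus $D$ takes every vector in (4.3) into $W$. It follows that the subspace $W\subset\mathbb R^N$ is constant along any curve whose jet stays in $O$.

Fix a jet in $O$, based at $s=s_0$, and a polynomial curve $\xi(s)$ representing it. The curves
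$$
\xi(s)+b\,(s-s_0)^{N+1},\qquad b\in\mathbb R^{d-1},\quad |b|<1,
$$
all have this jet at $s_0$. Their jets stay in $O$ for $s$ in a fixed small interval around $s_0$, and these arcs cover a nonempty open subset of $B$. On that subset, $u$ takes its values in a single subspace of dimension $k+2<N$. This contradicts Lemma 4.2.

So $k=N-2$. Take a curve $\xi(s)$ whose jet at $s_0$ makes the vectors (4.3) independent. The coordinates $(s-s_0,\ \xi-\xi(s))$ have the required property. ∎

*Proof of Theorem 4.1.* *Step 1 (the scaling limit).* Use the coordinates of Lemma 4.3 and restrict to the surface $z=0$. By that lemma and Taylor's formula, the span of the $u_j$ has a basis $f_0,\dots,f_{N-2},g$ such that
$$
f_i(s,y)=s^i+O(R),\qquad g(s,y)=y+O(R),\qquad R=|s|^{N-1}+|sy|+y^2 .
$$
Let $T_\varepsilon(s,y)=(\varepsilon s,\varepsilon^{N-2}y,0)$. Since $N\ge3$, we have $R\circ T_\varepsilon=O(\varepsilon^{N-1})$ on compact sets. Hence, as $\varepsilon\to0$,
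$$
\varepsilon^{-i}f_i\circ T_\varepsilon\to s^i,\qquad \varepsilon^{-(N-2)}g\circ T_\varepsilon\to y .
$$

Let $T_\varepsilon$ act on all $N$ particles at once. After division by a nowhere vanishing factor, $\Psi\circ T_\varepsilon$ converges, uniformly on compact subsets of $(\mathbb R^2)^N$, to
$$
\Phi(s,y)=\det\bigl[\,1,\ s_j,\ \dots,\ s_j^{N-2},\ y_j\,\bigr]_{j=1}^N .
$$

*Step 2 (the set $\{\Phi>0\}$ is connected).* The function $\Phi$ is linear in $y\in\mathbb R^N$:
$$
\Phi(s,y)=\langle n(s),y\rangle .
$$
Here $n_j(s)$ is, up to sign, the Vandermonde determinant of the $s_i$ with $i\ne j$. So $n(s)=0$ exactly when $s_1,\dots,s_N$ take at most $N-2$ distinct values. This happens on a finite union of linear subspaces of codimension two. Hence $\{s:n(s)\ne0\}$ is path connected.

Any point $(s,y)$ of $\{\Phi>0\}$ is joined to $(s,n(s))$ by a segment within this set. Any two points of the form $(s,n(s))$ are joined by moving $s$ within $\{n\neq0\}$. Thus $\{\Phi>0\}$ is path connected.

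*Step 3 (return to $\Psi$).* Fix a configuration $p$ with $\Phi(p)>0$. For each even permutation $\pi$, choose a path from $p$ to $\pi p$ in $\{\Phi>0\}$. The union of these finitely many paths is compact. By Step 1, $\Psi\circ T_\varepsilon$ has no zeros on it when $\varepsilon$ is small.

The map $T_\varepsilon$ commutes with permutations. So the nodal domain of $\Psi$ containing $T_\varepsilon p$ is invariant under $A_N$. Now apply Corollary 1.2(a). ∎

**Remark 4.4.** The limit $\Phi$ is the determinant that Garsia and Haiman [GH] attach to the hook diagram $(N-1,1)$. The choice of the hook is what makes the limit linear in $y$, and hence makes Step 2 elementary.

## 5. The exceptional potentials

We keep the notation of section 4, with $N\ge3$. Call the determinant (4.1) *one-dimensional* if $du$ has rank at most one everywhere.

**Lemma 5.1.** *Suppose that the determinant is one-dimensional. Then, on some nonempty open set, all the $u_j$ are functions of a single function $\tau$ with $|\nabla\tau|=1$. Moreover, no three of $e_1,\dots,e_N$ coincide.*

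*Proof.* The ratios satisfy
$$
\Delta u_j+2\nabla\log\varphi_1\cdot\nabla u_j=-(e_j-e_1)u_j . \tag{5.1}
$$
Near a point where $\nabla u_2\ne0$, the rank condition gives $u_j=g_j(u_2)$. Substituting in (5.1), we obtain
$$
|\nabla u_2|^2\,g_j''(u_2)-(e_2-e_1)\,u_2\,g_j'(u_2)+(e_j-e_1)\,g_j(u_2)=0. \tag{5.2}
$$
By Lemma 4.2, $g_3$ is not affine. On a smaller open set we have $g_3''\ne0$, and (5.2) then shows that $|\nabla u_2|^2=b(u_2)$ for a positive function $b$. Take $\tau=\int b(u_2)^{-1/2}\,du_2$.

Now (5.2) is a linear second order ordinary differential equation for $g_j$. For a given value of $e_j$, it has only two independent solutions. By Lemma 4.2, at most two orbitals have that eigenvalue. ∎

**Corollary 5.2.** *If three of the occupied orbitals have the same energy, then (4.1) has exactly two nodal domains. This applies to free fermions on the torus $\mathbb R^d/\mathbb Z^d$ and on the sphere $S^d$, for every $d\ge2$, every $N\ge4$, and every choice of real orbitals in an open shell.*

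*Proof.* The first assertion follows from Lemma 5.1 and Theorem 4.1. In the two examples, the first positive eigenvalue has multiplicity $2d$ and $d+1$ respectively, so $e_2=e_3=e_4$. ∎

Now let $X=\mathbb R^d\setminus Z$, where $Z$ is a finite set, possibly empty. Assume that $V$ is real analytic on $X$, that $V(x)=O(|x-z|^{-1})$ near each $z\in Z$, and that $V$ is bounded below away from $Z$. Such a potential is admissible. The orbitals are analytic on $X$, and $\varphi_1$ extends to a continuous, strictly positive function on $\mathbb R^d$; see [AS].

By a *cylindrical coordinate* we mean a function $t$ of the following kind. Choose Cartesian coordinates $x=(x',x'')\in\mathbb R^k\times\mathbb R^{d-k}$, with any origin and with $1\le k\le d$. Put $t=x'$ if $k=1$, and $t=|x'|$ if $k\ge2$.

**Theorem 5.3.** *Under these assumptions, the determinant (4.1) has either $2$ or $N!$ nodal domains. It has $N!$ if and only if, for some cylindrical coordinate $t$,*
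$$
V(x)=V_1(t)+V_2(x''),\qquad \varphi_j(x)=\chi_j(t)\,\zeta(x''),\quad j=1,\dots,N. \tag{5.3}
$$

*Proof.* If (5.3) holds, then $\Psi$ vanishes whenever $t(x_i)=t(x_j)$ for some $i\ne j$. Corollary 1.2(b) then gives $N!$ domains. In view of Theorem 4.1, it remains to show that a one-dimensional determinant satisfies (5.3).

*Step 1 (a level surface is a cylinder).* Let $\tau$ be as in Lemma 5.1; it is analytic. Let $S$ be a small connected piece of a level surface of $\tau$, with unit normal $\nu=\nabla\tau$. Since $|\nabla\tau|=1$, the function $\tau$ is the signed distance to $S$ plus a constant. Thus, for $x\in S$ and small $s$,
$$
\nabla u_2\bigl(x+s\nu(x)\bigr)=a(s)\,\nu(x), \tag{5.4}
$$
where $a\not\equiv0$.

For $z\in Z$, the points of $S$ whose normal line passes through $z$ form a closed set. If this set has an interior point, then $|x-z|$ is locally constant there, so $S$ contains a piece of a sphere. In that case we replace $S$ by this piece.

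Otherwise we shrink $S$ so that no normal line meets $Z$. The left side of (5.4) is then analytic on $S\times\mathbb R$. So $a$ extends analytically to $\mathbb R$, and (5.4) holds for all $s$. Differentiate (5.4) along a principal direction $e$, with $d\nu(e)=\kappa e$:
$$
(1+s\kappa)\,(\operatorname{Hess}u_2)\,e=a(s)\,\kappa\,e .
$$
If $\kappa\ne0$, taking $s=-1/\kappa$ gives $a(-1/\kappa)=0$. The zeros of $a$ form a countable set, and the ordered principal curvatures are continuous on $S$. Hence the principal curvatures are constant.

By the theorem of Levi-Civita and Segre, a connected hypersurface of $\mathbb R^d$ with constant principal curvatures is an open part of a hyperplane, a sphere, or a spherical cylinder [CR, Chapter 3]. So in all cases $\tau=\pm t+\text{const}$ near $S$, for some cylindrical coordinate $t$.

*Step 2 (the ratios depend only on $t$).* The level sets of $t$ are the orbits of the group $SO(k)\times\mathbb R^{d-k}$. The generators of this group annihilate each $u_j$ on an open set. By analyticity they do so on all of $X$, which is connected. Thus $u_j$ is constant on each level set that misses $Z$. By continuity, $u_j$ is a function of $t$ throughout $X$.

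*Step 3 (separation of variables).* By Step 2 and equation (5.1) for $j=2$, the product $(\partial_tu_2)(\partial_t\log\varphi_1)$ depends only on $t$. The first factor is nonzero for a dense set of values of $t$. So $\partial_t\log\varphi_1$ also depends only on $t$.

Take two $t$-lines (rays, if $k\ge2$) that avoid $Z$. The difference between the values of $\log\varphi_1$ on them does not depend on $t$. By continuity the same is true for any two such lines, and the difference may be evaluated at $t=0$. This gives
$$
\varphi_1(x)=\chi_1(t)\,\zeta(x''),\qquad \zeta(x'')=\varphi_1(0,x'').
$$
Now $\varphi_j=u_j\varphi_1$ and $V=e_1+\Delta\varphi_1/\varphi_1$ yield (5.3). ∎

**Comments.** 1) The exceptional case does occur. Take $k=1$ and $V=t^2+L^2|x''|^2$ with $L>N-1$. The $N$ lowest orbitals are then excited only in the variable $t$.

2) A molecular potential $V=-\sum Z_a/|x-R_a|$ on $\mathbb R^3$, with all $Z_a>0$, is never exceptional. A potential of the form (5.3) with $k<3$ cannot be unbounded at only finitely many points. So $V$ would be radial, with a single nucleus, and $\varphi_1,\varphi_2,\varphi_3$ would all be radial. But the second hydrogenic level has dimension four and contains only one radial function.

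## 6. Comparison with the Coulomb problem

The pair potential of Theorem 3.1 shares several features with the Coulomb potential. It is local, radial and purely repulsive, and it has the same singularity and the same tail. The trap is isotropic and the ground state is nondegenerate. Hence no proof of the conjecture for electrons can rest on these features alone. The counterexamples fill an open set of pair potentials, so it is not enough to assume that the pair potential is generic.

The example does rely on two special circumstances. The harmonic trap makes the relative motion rotation invariant. And for three particles, the shapes in which a reflection exchanges two particles and fixes the rest form a hypersurface. We claim nothing about perturbations of the trap, or about interacting systems with $N\ge4$.

For independent particles, Theorems 4.1 and 5.3 cover every nondegenerate ground state, and every determinant in a degenerate ground level. They do not cover general linear combinations of such determinants. We leave open whether the exact Coulomb ground state of every atom and molecule has two nodal domains.
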